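# Self-correcting regenerative memory in a noisy excitable neuron with a single delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excitable neuron with delayed self-feedback stores data as circulating spikes. It restores their shapes, but it does not undo the creation or loss of a spike by noise. We prove that the time-delay FitzHugh–Nagumo model of the resonant tunneling diode neuron corrects such errors when a suitable periodic current is added. This current is bounded and does not depend on the data or on the state of the loop. In the slow-fast regime, at a fixed strength of white noise, a loop of $N$ clock periods stores $(1-\delta)N$ bits for $\exp(N^{1-o(1)})$ round trips. Here $\delta>0$ is arbitrary and the noise threshold is independent of $N$. The clock period may be any number above an explicit multiple of the relaxation time of the rest state. We also prove that no drive obeying the same amplitude bound preserves even one bit beyond a time $\exp(O(N))$.

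**Keywords:** delay dynamics, error correction, excitability, noise, optical memories, resonant tunneling diodes

> A spike that noise creates in a regenerative loop is treated like a written one, and a longer loop offers more places for this to happen. We show that a neuron with one delay line already contains what is needed to remove these errors. Each spike leaves a refractory tail that raises the threshold for the following ones. Clock pulses of suitable heights turn this interaction into logic, and a fixed sequence of heights makes the loop check and repair its own contents. Although the repair suffers from the same noise as the storage, the retention time then grows almost exponentially with the delay.

## I. INTRODUCTION

Excitable systems with delayed feedback have long been studied as memories, in neuroscience [1] and in optics [2,3]. Romeira, Figueiredo and Javaloyes [4] reviewed an implementation in which a resonant tunneling diode (RTD) drives a laser whose light returns after a delay $\tau$. They described it by a time-delay FitzHugh–Nagumo (FHN) model and identified the stored spikes as temporal localized structures. They estimated the capacity as $\tau/T_l$ bits, where $T_l$ is the lethargic time. Their simulations also show that noise makes the spikes wander, nucleate and disappear.

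Later work concentrated on stability and timing. Yanchuk et al. [5] developed a stability theory for temporal localized structures. Terrien et al. found that the pulse spacings in an excitable microlaser equalize, which erases positional information [6], and that some unequal patterns are stable in other regimes [7]. Mayer Martins et al. [8] showed that the pulses of the RTD neuron repel each other in the FHN regime and attract each other when the RTD is fast. Pulse positions in optical cavities can be pinned by modulation [9,10]. Pinning and stability protect a pattern against small perturbations, but they do not reverse a noise-induced transition to another stable pattern. To our knowledge, no noise threshold for storage has been established for an excitable delay system.

Thresholds are known for discrete devices. Taylor [11] and Kuznetsov [12] built reliable memories of positive rate from noisy gates with unrestricted wiring. In one dimension, Tsirelson [13] used a prescribed hierarchical schedule and Gács [14] a homogeneous automaton. Gidney and Bergamaschi [15], building on Ref. [16], obtained a quantum memory of positive rate on a line, assisted by noiseless classical processing. These results start from discrete cells, a choice of gates and a fault model. A neuron with one fiber has two continuous variables, a fixed linear feedback and unbounded noise.

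In this article we prove a threshold theorem for the noisy FHN equation of Ref. [4], changed only by an added drive current. The construction has four parts:

1. **Truncated spikes:** short inhibitory pulses limit the duration of every spike, so that large fluctuations die out instead of circulating.
2. **Refractory logic:** the height of a clock pulse selects whether a bit is copied, reset or replaced by the NOR of its predecessors.
3. **Sparse defects:** the probability that any prescribed set of operations fails is exponentially small in the size of the set.
4. **Hierarchical repair:** a fixed program corrects errors on all scales while occupying an arbitrarily small fraction of the loop.

Treating time slots as nodes coupled through the relaxation of a single device is an idea from delay-based reservoir computing [17]. The fourth part combines the hierarchy of Ref. [13], the growing block lengths of Refs. [15,16], and expander codes [18,19]. The main contribution is the rigorous passage from the stochastic delay equation to reliable storage. All results are analytical.

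## II. CLOCKED AUTAPTIC NEURON

### A. Driven FitzHugh–Nagumo model

We start from the time-delay FHN model of Ref. [4], with stiffness $\varepsilon$, bias $\beta$ and feedback strength $\eta$. We measure time in units of $1/\varepsilon$ and denote by $x$ and $y$ the deviations of voltage and current from rest. With a drive current $J(t)$, the model is

$$
\varepsilon\,dx=[F(x)+u(t)+J(t)]\,dt+\varepsilon\sigma\,dW,\qquad dy=x\,dt, \tag{1}
$$

$$
F(x)=-\mu x+\beta x^2-\tfrac13x^3,\qquad u(t)=\eta\,y(t-\tau)-k\,y(t). \tag{2}
$$

Here $\mu=\beta^2-1$, $k=1+\eta$, and $W$ is a Wiener process. The noise amplitude in the original time units is $\sigma\sqrt\varepsilon$. The system is at rest for $t\le0$.

We assume $1<\beta<2$ and $0<\eta\le1$. Then $F$ has three zeros $0<x_m<x_+$. Its local minimum, at $x=\beta-1$, equals $-H$, where $H=(\beta-1)^2(\beta+2)/3$ is the excitability threshold. Its local maximum is $4/3-H$.

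### B. Drive current

Time is divided into *slots* $[t_n,t_{n+1})$, with $t_n=nT$. Each slot is divided into *ticks* of length $h$, where $T/h$ is a large integer. We set

$$
\tau=NT-h,\qquad \ell=h^3,\qquad \Lambda=x_+h .
$$

The drive vanishes except for two kinds of pulse. A *quench* $J=-2$ occupies the first $\ell$ time units of every tick. A *clock pulse* $J=H-\theta_n\Lambda$, with $|\theta_n|\le3$, occupies $[t_n+\ell,t_n+2\ell]$. Thus $|J|\le2$ for small $h$, and the drive is specified by the sequence $\theta_n$.

The bit of slot $n$ is $z_n=1$ if $x(t_n+h/2)>x_m$, and $z_n=0$ otherwise. Round trip $m$ consists of the slots $mN,\dots,mN+N-1$.

### C. Capacity and retention time

Let $\log^*N$ be the number of times $\log_2$ must be applied to $N$ to reach a value at most one.

**Theorem 1.** *Let $0<\delta<1$ and*

$$
T>(\beta^2-1)\ln(3+1/\eta). \tag{3}
$$

*There are positive constants $h,c,C,\varepsilon_0,\sigma_0,N_0$, depending only on $\beta,\eta,T,\delta$, with the following property. Let $\varepsilon<\varepsilon_0$, $e^{-c/\varepsilon}\le\sigma\le\sigma_0$ and $N\ge N_0$. Any word of $\lceil(1-\delta)N\rceil$ bits can be written in one round trip by the choice of $\theta_0,\dots,\theta_{N-1}$. The later drive is independent of the word and periodic, with period at most polynomial in $N$. For every $m\ge1$, the word can be decoded from the bits of round trip $m$ with error probability at most*

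$$
m\,\exp\!\left[-\kappa N e^{-C(\log^*N)^2}\right],\qquad \kappa=\min(\sigma^{-2},\varepsilon^{-1}). \tag{4}
$$

The factor $e^{C(\log^*N)^2}$ grows more slowly than any fixed iterate of the logarithm. At fixed $\varepsilon$ and $\sigma$, the dependence of the exponent on $N$ is optimal up to this factor.

**Theorem 2.** *For the same parameters, consider any two deterministic drives with $|J|\le2$ that coincide after a time $t_w\ge0$. The laws of the two solutions after time $t_w+\exp[C\tau/(\varepsilon\sigma)^2]$ are at total variation distance at most $1/5$. A single equiprobable bit is therefore misread with probability at least $2/5$.*

## III. EXCITABLE AND DELAY DYNAMICS UNDER THE DRIVE

In this section we describe the response in one tick (Subsection A) and the recovery from large fluctuations (Subsection B). We then derive the logic operations (Subsection C) and bound the probability that they fail (Subsection D).

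Put $a=T/\mu$ and $q=e^{-a}$. Condition (3) is equivalent to

$$
b:=\frac{(1+2\eta)q}{1-q}<\eta .
$$

We fix the margin $\nu=(\eta-b)q^2/6$. We also fix $d,\lambda>0$ such that $F'\ge\lambda$ on $|x-x_m|\le d$. In Subsections A–C, the constants $c,C$ are independent of $h$, and $o(1)$ refers to $h\to0$. No constant depends on $N$.

### A. Truncated spikes

In slot $n$, let $\zeta(t)=\sigma[W(t)-W(t_n)]$ and let $\omega_n$ be the maximum of $|\zeta|$. For $n<0$ put $\omega_n=z_n=0$. We call slot $n$ *undecided* if $|x-x_m|\le d$ throughout $[t_n+2\ell,t_n+3\ell]$. Write $\varphi(r)=\min(r,r^{1/3})$.

**Lemma 1.** *For every small $h$ there are $\varepsilon_0,\bar\omega,C_h>0$ such that the following holds for $\varepsilon<\varepsilon_0$. Consider a tick of slot $n$, with any initial value of $x$, and let $\Delta y$ be the increment of $y$ over it.*

*(a) If $|u|\le r$ in the tick, then $y$ varies by at most $Ch(1+r^{1/3}+\omega_n)$.*

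*(b) If $\pm u\ge r\ge4\Lambda$ in the tick, then $\pm\Delta y\ge ch\varphi(r)-C_h\omega_n$.*

*(c) Suppose that $|u|\le h^{3/4}$ in the tick and $\omega_n\le\bar\omega$. Then $y$ varies by $O(h^3)$ during the first $3\ell$ time units. If the tick is not the first of its slot, then*

$$
\mu\,\Delta y=\int u\,dt+O(h^{5/2}).
$$

*If it is the first, then $\Delta y=\Lambda[\hat z_n+o(1)]$, where $\hat z_n\in[0,1]$ and $\hat z_n=z_n$ unless the slot is undecided. Moreover, $z_n=1$ if $u/\Lambda\ge\theta_n+\nu$ during the clock pulse, and $z_n=0$ if $u/\Lambda\le\theta_n-\nu$ during it.*

*Part (a), and part (b) for $r$ above a constant $r_2$, hold for every drive with $|J|\le2$.*

*Proof.* We first obtain a bound that is independent of the initial voltage. Suppose that $u\le\rho^3/3$ for a real number $\rho$, and put $v=x-\beta$. Then

$$
F+u+J\le v+3-\frac{v^3-\rho^3}{3},\qquad v^2+v\rho+\rho^2\ge\frac{(v-\rho)^2+3v^2}{8}.
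$$

Hence $F+u+J\le-(v-\rho)^3/48$ whenever $v-\rho\ge8$. The function $X=v-\zeta-\rho-8-\omega_n$ therefore satisfies $\varepsilon X'\le-X^3/48$ where it is positive. At time $s$ after the start of the tick this gives

$$
x\le\rho+10+2\omega_n+5\sqrt{\varepsilon/s}. \tag{5}
$$

If $u\ge\rho^3/3$, the same argument gives $x\ge\rho-10-2\omega_n-5\sqrt{\varepsilon/s}$.

We take $\varepsilon\le\ell$ and integrate these bounds. This proves (a), the first claim of (c), and (b) for $r\ge r_2$. It also proves (b) for $r<r_2$ and $\omega_n>\bar\omega$, if $C_h$ is chosen large after $\bar\omega$.

In the remaining cases $\omega_n\le\bar\omega$, and we use scalar comparison in $\varepsilon(x-\zeta)'=F(x)+u+J$. Suppose that the right side has a fixed sign, and is bounded away from zero, on a compact interval of $x$. Then $x$ traverses that interval in time $O(\varepsilon)$ and cannot return, up to an error $2\bar\omega$. The intervals and bounds used below are uniform once $h$ is fixed. We choose $\bar\omega$ small compared with the intervals, and $\varepsilon_0$ so that each traversal takes less than $\ell/2$. By (5), if $u\le h^{3/4}$, the quench leaves $x<0$.

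For (b), let $r'=\min(r,r_1)$ with a small constant $r_1$. If $u\le-r$, then $u+J\le H-\Lambda$ during the clock pulse, so $x$ cannot pass the minimum of $F$. From time $3\ell$ on we then have $x\le-cr'$. If $u\ge r$, we have $x\ge cr'$ from time $3\ell$ on. In both cases the adverse contribution of the initial interval is $O(h^3)$, which is negligible compared with $hr'$.

For (c), in a tick without a clock pulse we have $|x|\le Ch^{3/4}$ from time $2\ell$ on. There $F(x)=-\mu x+O(h^{3/2})$, and integration of (1) gives the stated formula.

In a first tick, $-o(1)\le x\le x_++o(1)$ from time $3\ell$ on. If the slot is not undecided, $x$ stays within $o(1)$ of either $0$ or $x_+$ from time $4\ell$ on. Finally, an input $u+J\ge H+\nu\Lambda$ during the clock pulse carries $x$ to the upper branch, whereas $u+J\le H-\nu\Lambda$ keeps it on the lower one. ∎

### B. Recovery from large fluctuations

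White noise occasionally produces arbitrarily large excursions, which are then fed back. To control their reach, we use the space-time representation of the delay [20]. Define

$$
B(n,L)=\{n+i+jN:\ |i|,|j|\le L\},
$$

$$
\Omega(n,L)=\bigcup_{j=0}^{L}\,[\,t_{n+1}-j\tau-LT,\ t_{n+1}-j\tau\,].
$$

We call the intervals in $\Omega(n,L)$ its rows. A ball $B(n,L)$, with integer $L\ge1$, is *heavy* if

$$
\sum_{m\in B(n,L)}\omega_m^2>\alpha L^2 .
$$

Slot $n$ is heavy if some ball centered at $n$ is heavy.

**Lemma 2.** *There are constants $L_0,C_1$ such that, for small $h$ and sufficiently small $\alpha=\alpha(h)$, every slot $n$ that is not heavy satisfies*

$$
|y|\le C_1hL^{3/2}\quad\text{on }\Omega(n,L),\qquad L\ge L_0. \tag{6}
$$

*For an arbitrary drive with $|J|\le2$, the same bound holds for $L\ge L_1(h)$, provided that no $B(n,L')$ with $L'\ge L$ is heavy.*

*Proof.* Since $y$ is bounded on $(-\infty,t_{n+1}]$, the bound holds for all sufficiently large $L$. It therefore suffices to deduce it for $L$ from its validity for $L^+=\lceil5L/4\rceil$.

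Put $A=C_1h(L^+)^{3/2}$ and consider a row $j\le L$ of $\Omega(n,L^+)$. On this row, $|y(t)|$ and $|y(t-\tau)|$ are at most $A$. The row consists of whole ticks belonging to at most $L^++1$ slots, all in $B(n,L^+)$.

By the Cauchy–Schwarz inequality, the sum of $\omega$ over these ticks is at most $2(T/h)\sqrt\alpha\,(L^+)^{3/2}$. For small $\alpha$, the noise terms in Lemma 1(a,b) thus total at most $0.01A$ along the row. For large $C_1$ and small $h$, Lemma 1(a) then limits the variation of $y$ within a tick to $0.02A$.

If a tick starts with $y\ge0.6A$, then $u\le-0.08A$ throughout it, because $\eta/k\le1/2$. We take $C_1$ large enough that $0.08A\ge4\Lambda$. By Lemma 1(b), $y$ then decreases by at least $ch\varphi(0.08A)$, apart from the noise term.

The initial part of the row, of duration $(L^+-L)T\ge L^+T/5$, cannot consist only of such ticks. Indeed,

$$
cTL^+\varphi(0.08A)/5\ge A .
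$$

This inequality holds on the linear branch of $\varphi$ if $L_0$ is large. It holds on the cube-root branch if $h$ is small, since $A^{2/3}=(C_1h)^{2/3}L^+$.

Hence $y<0.6A$ at some tick boundary in the initial part. This is also true if the row begins at a negative time, where $y=0$. Any later run of boundary values above $0.6A$ starts at or below $0.62A$ and gains at most $0.01A$. Thus $y\le0.65A$ on the rest of the row.

The lower bound is obtained in the same way. Finally, $0.65(L^+/L)^{3/2}<1$ for $L\ge20$. For an arbitrary drive, the proof applies as soon as $0.08A\ge r_2$. ∎

### C. Logic from the refractory tail

The linear response to a spike, $j$ round trips later, is described by

$$
g_j(s)=e^{-ks}\frac{(\eta s)^j}{j!},\qquad g_j'=\eta g_{j-1}-kg_j,\qquad g_{-1}=0 .
$$

Since $\sum_jg_j(s)=e^{-s}$, we have

$$
\sum_jg_j'(ia)=-q^i,\qquad \sum_j|g_j'(ia)|\le(1+2\eta)q^i. \tag{7}
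$$

**Lemma 3.** *Choose $R$ large, then $h$ small, then $\alpha$ small. If slot $n$ is not heavy, then during its clock pulse*

$$
\Big|\frac u\Lambda-\eta\hat z_{n-N}-\sum_{i=1}^{R}\sum_{j=0}^{R-1}g_j'(ia)\,\hat z_{n-i-jN}\Big|\le\nu, \tag{8}
$$

*where $\hat z_m=0$ for $m<0$.*

*Proof.* By (6) with $L=R+3$, the hypotheses of Lemma 1(c) hold throughout $\Omega(n,R+2)$. Put $S=(R+\frac12)a$ and

$$
Y_j(s)=y(t_n-j\tau+\mu s)/\Lambda,\qquad -S\le s\le0,\quad 0\le j\le R .
$$

Then $|Y_j|\le CR^{3/2}$. Summing Lemma 1(c) over ticks gives, for $j<R$,

$$
Y_j(s)=Y_j(-S)+\int_{-S}^s(\eta Y_{j+1}-kY_j)\,ds'+\sum_{\substack{1\le i\le R\\-ia<s}}\hat z_{n-i-jN}+e_j(s).
$$

At fixed $R$, the errors $e_j$ are bounded, and they are $o(1)$ outside $O(h)$ neighborhoods of the points $-ia$, $0\le i\le R$. Their $L^1$ norms therefore tend to zero. Also $e_0(0)=o(1)$ and $e_1(0)=\hat z_{n-N}+o(1)$, because $t_n-\tau$ is the end of the first tick of slot $n-N$.

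Variation of constants gives, for $j=0,1$,

$$
Y_j(0)=e_j(0)+\sum_{i=1}^R\sum_{j'=j}^{R-1}g_{j'-j}(ia)\,\hat z_{n-i-j'N}+O\!\big(R^{3/2}(e^{-S}+2^{-R})\big)+o(1).
$$

The term $e^{-S}$ accounts for the initial values. The term $2^{-R}$ accounts for the row $Y_R$, whose total weight is at most $(\eta/k)^{R-j}$.

Now $u(t_n)/\Lambda=\eta Y_1(0)-kY_0(0)$. Both $t_n$ and $t_n-\tau$ are the start of a tick, so $u$ changes by only $O(h^3)$ until the clock pulse ends. This proves (8). ∎

We call a slot *defective* if it is heavy or undecided.

**Proposition 1.** *There are five values of $\theta_n$ that implement the following rules, provided that slot $n$ and the slots named in the rule are not defective.*

- *ZERO and ONE give $z_n=0$ and $z_n=1$, respectively.*
- *KEEP gives $z_n=z_{n-N}$.*
- *NOR$_r$, for $r=1,2$, gives $z_n=\neg(z_{n-1}\vee\dots\vee z_{n-r})$, if $z_{n-N}=0$ and $z_{n-i-jN}=z_{n-i}$ for $1\le i\le r$ and $0\le j<R$.*

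*Proof.* By (7), the double sum in (8) lies in a fixed interval that contains zero and has length at most $b<\eta$. The values $\theta_n=\pm3$ therefore give ZERO and ONE. The two cases of KEEP are separated by a gap of at least $\eta-b\ge6\nu$.

For NOR$_r$, the terms with $i\le r$ sum to $-\sum_{i\le r}q^iz_{n-i}$, up to a truncation error that is at most $\nu$ for large $R$. This quantity is zero if all inputs vanish, and at most $-q^r$ otherwise. The terms with $i>r$ lie in a fixed interval of length at most $bq^r$. Before errors, the gap is thus at least $(1-b)q^r\ge6\nu$.

In each case we place $\theta_n$ in the middle of the gap. The errors total at most $2\nu$, so Lemma 1(c) applies. ∎

### D. Noise-induced defects

From now on $R$, $h$ and $\alpha$ are fixed, and constants may depend on them. We call a family of events *$p$-sparse* if any $s$ distinct members occur together with probability at most $p^s$. Independence is not required.

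**Proposition 2.** *There is $c>0$ such that, for small $\varepsilon_0,\sigma_0$ and $e^{-c/\varepsilon}\le\sigma\le\sigma_0$, the defects are $e^{-c\kappa}$-sparse.*

*Proof.* The $\omega_m$ are independent, and the reflection principle gives $\mathbb E\exp[\omega_m^2/(4\sigma^2T)]\le3$. Since $|B(n,L)|\le9L^2$, a given ball is heavy with probability at most $\chi^{L^2}$, where

$$
\chi=3^9\exp[-\alpha/(4\sigma^2T)]\le1/4 . \tag{9}
$$

Suppose that $s$ given slots are heavy, and choose a heavy ball for each. Select disjoint balls greedily, in order of decreasing radius. Doubling the selected radii $L_i$ covers all $s$ slots, so $25\sum L_i^2\ge s$. Disjoint balls are independent. Summing over all radii, with radius zero for an unselected slot, bounds the probability by

$$
\chi^{s/50}\Big(\sum_{L\ge0}\chi^{L^2/2}\Big)^s\le(2\chi^{1/50})^s .
$$

We next treat undecided slots. Worst-case inputs can make any continuous decision element hesitate [21], but noise removes trajectories from a repelling branch [22]. The following estimate is uniform in the delayed input.

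Condition on the past up to $t_n+2\ell$ and on the Brownian bridge over the next $\ell$ time units. What remains is the increment $\sqrt\ell\,Z$ of $W$, with $Z$ standard normal. Suppose that two values $Z_1>Z_2$ both leave the slot undecided. The difference $(X,Y)$ of the two solutions starts at zero and obeys

$$
\varepsilon X'=\lambda(t)X-kY+\varepsilon\sigma(Z_1-Z_2)/\sqrt\ell,\qquad Y'=X,\qquad \lambda(t)\ge\lambda .
$$

While $X$ increases, $Y\le\ell X$. As $k\ell\le\lambda/2$ for small $h$, it follows that $X$ increases throughout the interval. At its end,

$$
2d\ge X\ge\tfrac12\sigma\sqrt\ell\,(Z_1-Z_2)\,e^{\lambda\ell/(4\varepsilon)} .
$$

This bounds the diameter of the set of such $Z$. The conditional probability of an undecided slot is therefore at most $C\sigma^{-1}e^{-\lambda\ell/(4\varepsilon)}$. For $\sigma\ge e^{-\lambda\ell/(8\varepsilon)}$, successive conditioning shows that undecided slots are $Ce^{-\lambda\ell/(8\varepsilon)}$-sparse.

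Among $s$ defective slots, at least half are of one type. The union of two $p$-sparse families is therefore $2\sqrt p$-sparse, which completes the proof. ∎

## IV. SELF-CORRECTING REGENERATIVE MEMORY

We now turn the loop into a line of noisy gates (Subsection A), construct a repair procedure (Subsection B), and prove the two theorems (Subsections C and D).

### A. Gates in the delay line

We assign slot $n$ to cell $n\bmod N$ of a ring, with indices increasing to the right. An *instruction* lasts $R+1$ round trips. Its target cell receives ZERO for $R$ round trips and then ZERO, NOR$_1$ or NOR$_2$. All other cells, including its inputs, receive KEEP. In the absence of nearby defects, the conditions of Proposition 1 are then met.

**Lemma 4.** *There is $w_0$ with the following property. Suppose that 24 data cells are followed by $w\ge w_0$ free cells with arbitrary contents. Any map $\{0,1\}^{24}\to\{0,1\}^{24}$ can be applied by instructions within this segment, leaving the result in its last 24 cells.*

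*Proof.* NOR$_1$ writes the negation of a bit one cell to its right. NOR$_2$ writes it two cells to its right, once the intermediate cell is zeroed. By combining these steps, we can copy a bit through free cells over any distance of at least two, with either polarity. The source is retained until it is overwritten.

Moving the rightmost bit first, we can spread a list of bits as widely as needed. We can then duplicate, negate or discard an entry, or replace two neighboring entries by their NOR.

These operations give the sum modulo two of neighbors $A,B$. With $D=\mathrm{NOR}(A,B)$, this sum is the negation of $\mathrm{NOR}(\mathrm{NOR}(A,D),\mathrm{NOR}(D,B))$. They therefore give the standard planar crossover [23],

$$
(A,B)\to(A,A\oplus B,B)\to(B,A).
$$

Every Boolean circuit can thus be evaluated in a long enough segment. We finally copy its outputs to the last 24 cells, rightmost first. There are finitely many maps, so one $w_0$ suffices. ∎

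We divide the ring into groups of $G$ data cells, separated by gaps of $w_0$ free cells. One gap also absorbs the remainder of the division. We choose $G>24$ coprime to 24, and so large that $G/(G+w_0)\ge1-\delta/4$. Let $N'$ be the number of data cells.

In one *move*, every gap exchanges places with the 24 data cells to its left, applying a chosen map to them by Lemma 4. All moves are padded to the same duration. During $G$ successive moves, every window of 24 consecutive data cells is treated exactly once.

Hence $G$ moves implement any *layer* of gates acting on disjoint windows of at most 24 data cells. We apply the identity on the other occasions, and count an idle cell as an identity gate.

A layer lasts a bounded number of round trips and displaces each bit by a bounded distance. By Proposition 1, a gate is executed correctly unless a defect occurs within a fixed distance of its cells, during its layer or the preceding round trip. In that event we say that the gate *fails*. Errors in the initial writing by ZERO and ONE are thereby charged to the first layer.

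Each gate has at most $C$ possible causes of failure, and each defect affects at most $C$ gates. By Proposition 2, $s$ given gates fail with probability at most $C^se^{-c\kappa s/C}$. Gate failures are thus $p_0$-sparse, with

$$
p_0=e^{-c'\kappa} \tag{10}
$$

for a constant $c'>0$, once $\varepsilon_0$ and $\sigma_0$ are small.

### B. Repair of a block

We use five gates: the identity, the swap, the reset to zero, the addition $(A,B)\mapsto(A,A\oplus B)$, and the overwriting of one cell by the majority of 23 others.

#### 1. Parity checks

Put $\delta_i=2^{-i-4}\delta$ and $\gamma_i=2^{-38}\delta_i^2$. Let $Q_i$ be large, with $\gamma_iQ_i\ge2000$. We need at most $\delta_iQ_i$ parity checks on $Q_i$ positions, each position belonging to 23 checks. Every set $S$ of at most $\gamma_iQ_i$ positions must meet at least $21|S|$ checks.

Such systems exist by the usual random construction [19]. Take 23 groups of $m=\lfloor\delta_iQ_i/23\rfloor$ checks, and let each position choose one check uniformly from each group. The probability that some set of size $s$ violates the requirement is at most

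$$
(eQ_i/s)^s\,2^{23s}(s/m)^{2s}\le4^{-s}.
$$

The sum over $s$ is less than one.

Call a check *shared* if it contains at least two members of $S$. A check with $r\ge2$ members has $r\le2(r-1)$ incidences with $S$. For $|S|\le\gamma_iQ_i$, we therefore obtain

$$
\#\{\text{incidences of }S\text{ with shared checks}\}\le2(23-21)|S|=4|S|. \tag{11}
$$

#### 2. Blocks and their gates

A block of level zero is a cell, which holds its bit in $V_0=\mathbb F_2$. A block of level $i+1$ consists of $Q_i$ data blocks and 23 work blocks of level $i$. Let $V_{i+1}$ be the space of vectors in $V_i^{Q_i}$ that satisfy the parity checks, and put $f_i=\lfloor\gamma_iQ_i/2000\rfloor$.

The block *holds* $X\in V_{i+1}$ if all but at most $100f_i$ of its data blocks hold the corresponding coordinates $X_j$. This value is unique, by induction on the level. Indeed, every check meeting the support of a nonzero vector of $V_{i+1}$ is shared. By (11), that support has more than $\gamma_iQ_i>200f_i$ elements.

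A gate on blocks is *correct* if it meets those of the following conditions that apply to it, whatever the other inputs contain:

- A value held by an input that is not overwritten is held by the corresponding output.
- A reset output holds zero.
- If both inputs of an addition hold values, its target holds their sum.
- If twelve inputs of a majority gate hold the same value, its target holds that value.

We build a gate of level $i+1$ from layers of level-$i$ gates, with identity gates on all idle blocks. It has two stages.

In the first stage, swaps bring corresponding data blocks together, the level-$i$ gate is applied to each group, and the swaps are undone.

In the second stage, each output undergoes six *sweeps*. A sweep updates the positions $j=1,\dots,Q_i$ in turn, by a majority rule of Gallager's type [18]. For each of the 23 checks containing $j$, one work block is reset and the other members of the check are added to it. Position $j$ is then overwritten by the majority of the work blocks. Swaps provide all the routing.

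This takes $O(Q_i^3)$ layers. We pad the five gates to equal duration with initial idle layers. For large $Q_i$, each has at most $Q_i^4$ layers and at most $Q_i^5$ constituent gates. We say that it *fails* if more than $f_i$ of its constituents fail.

**Lemma 5.** *A gate that does not fail is correct.*

*Proof.* This holds at level zero. For the induction step, write $f=f_i$ and consider an output that is required to hold $X$. Call position $j$ wrong if it does not hold $X_j$.

Each requirement involves at most twelve inputs, and each failed constituent touches at most 24 blocks. After the first stage there are thus at most $12\cdot100f+24f=1224f$ wrong positions.

Consider a sweep that starts with a set $E$ of wrong positions, with $|E|\le1224f$. For each failure in the sweep, mark the data positions it touches and the position being updated. The marked set $M$ has at most $25f$ elements. Let $U$ be the set of unmarked positions whose update is wrong.

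Each $j\in U$ has at least twelve checks containing another member of $E\cup M$ or an earlier member of $U$. For an initial segment $U'$ of $U$, apply (11) to $S=E\cup M\cup U'$. If $|S|\le\gamma_iQ_i$, we get

$$
12|U'|\le4(|E|+|M|+|U'|),
$$

that is, $|U'|\le(|E|+|M|)/2$. The shortest segment violating this bound would have $|S|\le\frac32\cdot1249f+1\le\gamma_iQ_i$, a contradiction. The bound therefore holds for $U$ itself.

At the end of the sweep, all wrong positions lie in $U\cup M$. Their number is at most $|E|/2+37.5f$. After six sweeps it is at most $(1224/64+75)f<100f$. ∎

Distinct gates of level $i+1$ have disjoint sets of constituents. Suppose that failures at level $i$ are $p_i$-sparse, with $Q_i^5\le p_i^{-1/2}$. A union bound then shows that failures at level $i+1$ are $p_{i+1}$-sparse, where

$$
(Q_i^5p_i)^{f_i+1}\le p_i^{\gamma_iQ_i/4000}=:p_{i+1}. \tag{12}
$$

### C. Long-term storage

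*Proof of Theorem 1.* Choose a large integer $P_0$, depending on $\delta$, and put

$$
P_{i+1}=\lceil2^{\sqrt{P_i}}\rceil,\qquad s_i=\prod_{j<i}(P_j+23).
$$

For large $P_0$ and all $i$, we have $\gamma_{i+1}\sqrt{P_i}\ge4000$, $s_{i+1}\le P_i^2$ and $P_{i+2}\ge2^{P_i}$.

For large $N$, let $K\ge1$ be the largest index with $s_K^2\le N'$. Set

$$
Q_i=P_i\quad(i<K),\qquad Q_K=\lfloor N'/s_K\rfloor-23 .
$$

Then $P_{K-1}\le Q_K\le P_K^4$ and $K=O(\log^*N)$. One block of level $K+1$ occupies all but at most $\sqrt{N'}$ data cells.

The number of stored bits per cell of this block is at least

$$
\prod_{i\le K}\frac{(1-\delta_i)Q_i}{Q_i+23}\ge1-2\sum_i\delta_i\ge1-\frac\delta4 .
$$

Allowing for the gaps, this gives $\dim V_{K+1}\ge(1-\delta)N$ for large $N$.

We next check the hypothesis of (12). By (10), we can arrange $p_0\le\min(2^{-80},P_0^{-10})$ by reducing $\varepsilon_0$ and $\sigma_0$, independently of $N$. This covers $i=0$. For $1\le i\le K$ we have $p_i\le p_0^{\sqrt{P_{i-1}}}$, so

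$$
Q_i^5\le P_i^{20}\le2^{40\sqrt{P_{i-1}}}\le p_i^{-1/2}.
$$

Iteration of (12) now yields

$$
\ln\frac1{p_{K+1}}=c'\kappa\prod_{i=0}^K\frac{\gamma_iQ_i}{4000}\ge\kappa Ne^{-C(\log^*N)^2}.
$$

Here we used $\prod_iQ_i\ge cN$ and $\ln(1/\gamma_i)=O(i+1)$.

We write the chosen element of $V_{K+1}$ in round trip zero, and then repeat the identity gate of level $K+1$. By Lemma 5, the block holds this element after every repetition, up to the first failure.

To read round trip $m$, the decoder completes the current repetition using the ideal Boolean rules of Proposition 1. These need only the last $N$ bits and introduce no further failures. It then returns the value held by the block. At most $m$ repetitions are involved, which proves (4).

The schedule is independent of the word. A repetition has at most $\prod_iQ_i^4\le N^4$ layers, and the arrangement of data cells and gaps recurs after $NN'$ moves. The drive is therefore periodic, with a period of $O(N^6)$ round trips. ∎

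### D. Upper limit on the retention time

We use coupling by a change of drift, a known method for stochastic delay equations [24], together with two standard inequalities. First, adding an adapted drift $v$ to a Wiener process gives a law whose relative entropy with respect to Wiener measure is at most $\frac12\mathbb E\int v^2dt$ [25]. Second, two laws with relative entropy $\mathcal H$ are at total variation distance at most $1-\frac12e^{-\mathcal H}$ [26].

*Proof of Theorem 2.* By Lemma 2 and (9), for $L\ge L_1$ the probability that $|y|$ exceeds $C_1hL^{3/2}$ in a given slot is at most $\sum_{L'\ge L}\chi^{L'^2}$. Hence every moment of the maximum of $|y|$ over a slot is bounded uniformly in the slot, in $N$ and in the drive. The proof of (5), applied on $[t-h,t]$, gives uniform moment bounds for $x(t)$ as well.

The state at time $t\ge t_w$ consists of $x(t)$ and the values of $y$ on $[t-\tau,t]$. Call it *regular* if

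$$
|x(t)|+|y(t)|\le D,\qquad\int_{t-\tau}^ty^2\le D\tau,\qquad\mathbb E\Big[\int_t^{t+1}x^4\,\Big|\,\text{state}\Big]\le D .
$$

For a large constant $D$, Markov's inequality shows that each solution is in a regular state with probability at least $0.99$.

Take two regular states, and let $(x,y)$ evolve from the first. On $[t-\tau,t]$, let $\psi$ be the second history minus the first. Continue $\psi$ on $[t,t+1]$ by a cubic polynomial whose initial slope is the difference of the voltages, and whose final value and slope vanish. Set $\psi=0$ afterwards.

Then $(x+\psi',y+\psi)$ starts from the second state and solves (1) with the additional current

$$
I=\varepsilon\psi''-F(x+\psi')+F(x)+k\psi-\eta\psi(\cdot-\tau).
$$

Regularity gives $\mathbb E\int_t^{t+\tau+1}I^2\le C\tau$, and the two states coincide at time $t+\tau+1$. The current $I$ amounts to adding the drift $I/(\varepsilon\sigma)$ to $W$. The true transition laws from the two states are therefore at distance at most $1-\vartheta$, where

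$$
\vartheta=\tfrac12\exp[-C\tau/(\varepsilon\sigma)^2].
$$

Let $d_j$ be the distance between the laws of the two states at time $t_w+j(\tau+1)$. Remove the common part of these laws. Of the remaining mass $d_j$, all but at most $0.02$ can be paired between regular states. Thus

$$
d_{j+1}-0.02\le(1-\vartheta)(d_j-0.02).
$$

For $j\ge2/\vartheta$ this gives $d_j\le0.02+e^{-2}<1/5$. By the Markov property, the same bound holds for the entire future. Enlarging $C$ completes the proof. ∎

## V. PERSPECTIVES AND APPLICATIONS

The regenerative memory of Refs. [3,4] heals the amplitude and shape of a spike. We have shown that the same equation, under a drive that knows nothing about the data, also repairs spikes that are wrongly present or absent. The repair takes an arbitrarily small fraction of the loop. At fixed noise, the logarithm of the best achievable retention time grows as $\tau^{1-o(1)}$, whether one bit or nearly $N$ bits are stored.

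Because the spikes are cut short, the slot length is set by the relaxation time $\beta^2-1$ instead of the lethargic time. For $\eta=0.18$ and $\beta=1.1$, condition (3) allows $T=0.46$. At these values, Ref. [4] stores seven pulses in a delay equal to 25 in our units, or about 3.6 time units per bit. This comparison is only indicative, since that computation uses $\varepsilon=0.05$ and we do not claim that $\varepsilon_0$ is this large.

The result is an existence theorem, and its constants are far from practical. The drive is a long pattern that is assumed to be generated exactly. Encoding and final decoding take place outside the loop and treat the word as a whole. The proof needs an exponentially small minimum of noise to resolve undecided slots. It applies to the FHN reduction, which describes the RTD circuit when the laser is the faster element [8].

Three problems remain open here: removing the factor $e^{C(\log^*N)^2}$ between the two bounds, extending the result to fast RTDs, and finding short drive patterns that give useful protection at experimental parameters.
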